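# The subvector Lagrange multiplier test has correct size under arbitrarily weak identification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Londschien and Bühlmann test $p$ coefficients of a homoskedastic instrumental variables regression by minimizing Kleibergen's score statistic over the remaining coefficients and using a $\chi^2_p$ critical value. Their justification requires either an unproved technical condition or a number of instruments that tends to infinity. We remove both requirements. In the Gaussian experiment with known covariance, the statistic is stochastically dominated by $\chi^2_p$ for every number of instruments and every first-stage matrix. Asymptotic size control follows, uniformly in the first stage. For Gaussian errors we also find the exact asymptotic size when the number of instruments is proportional to the sample size. Finally, we prove the conjecture that the technical condition holds with probability tending to one.

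## 1. Setting and previous results

Consider the model
$$
y=X\beta_0+W\gamma_0+\varepsilon,\qquad (W,X)=Z\Pi+V,\qquad \Pi=(\Pi_W,\Pi_X).
$$
There are $n$ observations, and $X,W,Z$ have $p,q,k$ columns. Throughout, $p,q\ge1$ are fixed and $k\ge m:=p+q$. Write $P_A$ for the projection onto the column space $\operatorname{col}A$, and $P_A^\perp=I-P_A$. The norm $\|\cdot\|$ is the operator norm. A *standard Gaussian matrix* has independent $N(0,1)$ entries.

Put $u_\gamma=y-X\beta_0-W\gamma$. The statistic of Londschien and Bühlmann [LB] for the hypothesis $\beta=\beta_0$ is
$$
\mathrm{LM}=\inf_{\gamma\in\mathbb R^q}(n-k)\frac{|P_{P_Z\tilde S_\gamma}u_\gamma|^2}{|P_Z^\perp u_\gamma|^2},
\qquad
\tilde S_\gamma=(W,X)-u_\gamma\frac{u_\gamma^TP_Z^\perp(W,X)}{|P_Z^\perp u_\gamma|^2}.
$$

Without nuisance coefficients this is the statistic of Kleibergen [K02], whose null limit is $\chi^2_p$ at any instrument strength. Bekker and Kleibergen [BK] studied that case under Gaussian errors and found the many-instrument correction factor $1-k/n$.

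With weakly identified nuisance coefficients, Guggenberger, Kleibergen, Mavroeidis and Chen [GKMC] proved that the subvector Anderson–Rubin test is valid with $\chi^2_{k-q}$ critical values. They also showed that plugging the LIML estimator of $\gamma_0$ into the score statistic gives an oversized test. Conditional critical values for the subvector Anderson–Rubin and likelihood ratio statistics are developed in [GKM, HW, K21]. All of these critical values depend on $k$.

To my knowledge, the best previous results for $\mathrm{LM}$ are those of [LB]. They assume that $\Pi$ or $\sqrt n\,\Pi$ is fixed and has full column rank. They state an asymptotic $\chi^2_p$ bound in two cases:

* $k\to\infty$;
* a *technical condition* holds, namely that some $\gamma\in\mathbb R^q$ solves
$$
\Pi_W^TZ^TP_{P_Z\tilde S_\gamma}u_\gamma=0. \tag{1}
$$

They conjecture that (1) has a solution with probability tending to one.

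Proving that conjecture would not by itself settle the case of fixed $k$. Step 2 of the proof in [LB] applies the central limit assumption to $\varepsilon+V_W(\gamma_0-\gamma)$, where $V_W=W-Z\Pi_W$, as though the solution $\gamma$ were nonrandom. Under weak instruments it remains random in the limit, and it need not be unique. We take equation (1) from [LB] but use none of their theorems.

## 2. Results

Let $E\subset\mathbb R^{m+1}$ be a subspace of dimension $q+1$, with unit sphere $\mathbb S$. For a $k\times(m+1)$ matrix $Y$ and $a\in\mathbb S$, define
$$
D_a=Y(I-aa^T),\qquad K(a)=|P_{D_a}Ya|^2 .
$$
As shown in Section 5, $\inf_{\mathbb S}K$ is the statistic $\mathrm{LM}$ with known error covariance.

**Theorem 1.** Let $Y=M+N$, where $N$ is standard Gaussian and $M$ is any nonrandom matrix with $\dim M(E)\le q$. For every $k\ge m$ and $c>0$,
$$
\mathbb P\Big(\inf_{a\in\mathbb S}K(a)>c\Big)\le \mathbb P(\chi^2_p>c).
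$$

For the feasible statistic, let $U=(\varepsilon,V)$, let $\Omega_n$ be nonrandom and positive definite, and put
$$
\Psi_n=(Z^TZ)^{-1/2}Z^TU\,\Omega_n^{-1/2},\qquad
\hat\Sigma=\frac{\Omega_n^{-1/2}U^TP_Z^\perp U\,\Omega_n^{-1/2}}{n-k}.
$$

**Theorem 2.** Let $c>0$. Under either (a) or (b) below,
$$
\limsup_{n\to\infty}\mathbb P(\mathrm{LM}>c)\le\mathbb P(\chi^2_p>c)
$$
for every nonrandom sequence $\Pi_n$, of any rank and magnitude.

**(a)** The number $k$ is fixed, $Z^TZ/n\to Q\succ0$ and $\hat\Sigma\to I$ in probability, and $\Psi_n$ converges in law to a standard Gaussian matrix.

**(b)** The sequence $k=k_n$ is arbitrary, $\sqrt k\,\|\hat\Sigma-I\|=o_P(1)$, and there is a coupling with standard Gaussian matrices $N_n$, independent of $Z$, such that $\|\Psi_n-N_n\|=o_P(1)$.

With Gaussian errors the asymptotic size can be found exactly:

**(c)** If $Z$ is nonrandom of rank $k$, the rows of $U$ are independent $N(0,\Omega_n)$, and $k/n\to\rho\in[0,1)$, then
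$$
\lim_{n\to\infty}\ \sup_{\Pi}\ \mathbb P\big((1-k/n)\,\mathrm{LM}>c\big)=\mathbb P(\chi^2_p>c).
$$

With $\Omega_n$ constant, (a) is the standing assumption of [LB]. Thus their fixed-$k$ conclusion holds with no technical condition and no restriction on $\Pi$. Part (c) shows that the $\chi^2_p$ critical value cannot be lowered. It also shows that, in the Gaussian model, the uncorrected test is uniformly valid if and only if $\rho=0$.

**Theorem 3 (the conjecture of [LB]).** Assume (a) with $\Omega_n$ constant, and let $\Pi$ or $\sqrt n\,\Pi$ be fixed of rank $m$. Then (1) has a solution with probability tending to one.

The main idea is to select the solution of (1) with the smallest overidentification statistic. An algebraic identity shows that this selection survives both shrinking and reflecting the score vector. The Kac–Rice formula then represents the selected score as a mixture of $p$-dimensional standard Gaussians, each conditioned on a set that is star-shaped about the origin.

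## 3. Deterministic lemmas

In this section $k>m$, $Y$ has full column rank, and $\Xi$ is a $k\times q$ matrix of rank $q$. Put $G=Y^TY$ and $L=YG^{-1}$. Thus $Lx$ is the unique $\ell\in\operatorname{col}Y$ with $Y^T\ell=x$. For $a\in\mathbb S$ define
$$
\delta_a=P_{D_a}Ya,\qquad w_a=P_{D_a}^\perp Ya\ne0,\qquad J(a)=|w_a|^2 .
$$
Then $K(a)=|\delta_a|^2$ and $Y=D_a+(w_a+\delta_a)a^T$.

Call $a\in\mathbb S$ a **root** if $\Xi^T\delta_a=0$, and call $J(a)$ its **value**. This is the projective form of (1). A root is **minimal** if no root has a smaller value. Roots come in pairs $\pm a$.

Fix $a$ and abbreviate $D=D_a$, $w=w_a$, $\delta=\delta_a$, $J=J(a)$. For $b\perp a$, let $v_b$ be the unique vector in $\operatorname{col}D$ with $D^Tv_b=b$. For $x=sa+b$,
$$
Yx=Db+s(w+\delta),\qquad Lx=v_b+\frac{s-\delta^Tv_b}{J}\,w. \tag{2}
$$
The second identity is checked by applying $Y^T$. In particular,
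$$
La=w/J,\qquad |La|^2=1/J,\qquad \delta=(Y-JL)a. \tag{3}
$$

For $\mu\ge0$ define a linear map $B_\mu:E\to\mathbb R^q$ and a quadratic form $F_\mu$ on $E$ by
$$
B_\mu x=\Xi^T(Y-\mu L)x,\qquad F_\mu(x)=\mu|Lx|^2-|x|^2 .
$$
By (3), a vector $a\in\mathbb S$ is a root of value $\mu$ if and only if $B_\mu a=0$ and $F_\mu(a)=0$.

**Lemma 1.** If $x\ne0$, $B_\mu x=0$ and $F_\mu(x)\ge0$, then there is a root of value at most $\mu$. Moreover, a minimal root always exists.

*Proof.* The matrix $B_t$ is $q\times(q+1)$ and is polynomial in $t$. So it has a nonzero kernel vector over the field $\mathbb R(t)$. Clearing denominators and common factors gives a polynomial vector $x(t)$ with $B_tx(t)=0$ and $x(t)\neq0$ for all real $t$.

Follow the path $(t,x(t))$ from $t=0$ to $t=\mu$. If $x(\mu)$ is not parallel to $x$, continue along the segment from $x(\mu)$ to $x$, keeping $t=\mu$. Every point $(t,z)$ of this path has $z\ne0$ and $B_tz=0$. The function $F_t(z)$ is negative at the start and nonnegative at the end. Any zero of it gives a root of value at most $\mu$.

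For $\mu\ge\|G\|$ we have $F_\mu\ge0$, so roots exist. They form a compact set on which $J$ is continuous. ∎

Write $J^\star$ for the minimal value. At a root $a$, the derivative of $a\mapsto\Xi^T\delta_a$ along $b\in E\cap a^\perp$ is
$$
A(\delta)b:=\Xi^T\big(Db-Jv_b-(\delta^Tv_b)\,w\big). \tag{4}
$$
Indeed, by (2) and (3), the derivative of $J$ along $b$ is $-2J^2(La)^TLb=2J\delta^Tv_b$. Also
$$
B_Jb=\Xi^T\big(Db-Jv_b+(\delta^Tv_b)\,w\big)=A(-\delta)b. \tag{5}
$$
Differentiating the last identity in (3) therefore gives $B_Jb-2(\delta^Tv_b)\Xi^Tw$, which is (4).

For fixed $(a,D,w)$, the matrix $A(\delta)-A(0)$ is the fixed column $\Xi^Tw$ times a row that is linear in $\delta$. Hence $\det A(\delta)$, computed in orthonormal bases, is an **affine** function of $\delta$.

The next lemma is the key step.

**Lemma 2.** Let $a$ be a minimal root of $Y=D+(w+\delta)a^T$. Then:

1. $a$ is a minimal root of $Y_\tau=D+(w+\tau\delta)a^T$ for every $\tau\in[-1,1]$;
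2. $|\det A(\delta)|+|\det A(-\delta)|=2|\det A(0)|$.

*Proof.* Each $Y_\tau$ has full column rank and has $a$ as a root of value $J$. Let $B^\tau_\mu$ and $F^\tau_\mu$ be the map and the form associated with $Y_\tau$.

Fix $0<\mu<J$ and put $\eta=\mu/J$. For $x=sa+b\in E$ with $b\perp a$, set
$$
t=\tau\delta^Tv_b,\qquad \sigma=(1-\eta)s+\eta t .
$$
For each $\tau$, the pair $(\sigma,b)$ is a linear coordinate system on $E$. By (2) and $\Xi^T\delta=0$,
$$
B^\tau_\mu x=\Xi^T(Db-\mu v_b+\sigma w)=:C_\mu(\sigma,b). \tag{6}
$$
The map $C_\mu$ does not depend on $\tau$. Also by (2),
$$
F^\tau_\mu(x)=\mu|v_b|^2-|b|^2+\eta(s-t)^2-s^2 .
$$
Expanding both sides shows that $\eta(s-t)^2-s^2=(\eta t^2-\sigma^2)/(1-\eta)$. Therefore
$$
F^\tau_\mu(x)=\mu|v_b|^2-|b|^2+\frac{\eta\,\tau^2(\delta^Tv_b)^2-\sigma^2}{1-\eta}. \tag{7}
$$
For fixed $(\sigma,b)$, this is a nondecreasing function of $\tau^2$.

*Part 1.* Suppose that $|\tau|\le1$ and that $Y_\tau$ has a root of value $\mu<J$, with coordinates $(\sigma,b)$. By (6) and (7), the vector $x\neq0$ with the same coordinates for $\tau=1$ satisfies $B^1_\mu x=0$ and $F^1_\mu(x)\ge0$. Lemma 1 then gives a root of $Y$ of value less than $J$, a contradiction.

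*Part 2.* Formula (6) defines $C_\mu$ for all real $\mu$, and
$$
A(\tau\delta)b=C_J(-\tau\delta^Tv_b,\,b).
$$
If $C_J$ is not onto, all three determinants vanish. Otherwise, for $\mu$ near $J$, the kernel of $C_\mu$ is spanned by a nonzero vector $(\sigma_\mu,b_\mu)$ that is continuous in $\mu$. By minimality and Lemma 1, expression (7) with $\tau=1$ is negative at this vector when $\mu<J$. Multiply by $1-\eta$ and let $\mu\uparrow J$ to get
$$
|\delta^Tv_{b_J}|\le|\sigma_J|. \tag{8}
$$

Suppose that $A(\tau\delta)$ is singular for some $|\tau|<1$. Then $b_J\ne0$ and $\sigma_J=-\tau\delta^Tv_{b_J}$. By (8), $\sigma_J=\delta^Tv_{b_J}=0$, so $A(\tau'\delta)b_J=0$ for every $\tau'$.

Thus the affine function $\tau\mapsto\det A(\tau\delta)$ either vanishes identically or has no zero in $(-1,1)$. In both cases its absolute value is affine on $[-1,1]$. ∎

The last lemma is needed only for Theorems 2 and 3.

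**Lemma 3.** Let $Y=M+N$ with $M(E)\subset\operatorname{col}\Xi$. Every root satisfies $K(a)\le\|N\|^2$. For every $\kappa\ge0$,
$$
J^\star\le\kappa+2(q+1)\|N\|\,\zeta_\kappa,\qquad \zeta_\kappa:=\|(N^TY-\kappa I)G^{-1/2}\| .
$$

*Proof.* At a root, $|\delta|^2=\delta^TYa=\delta^TNa$. This gives the first claim.

Let $\kappa\le\mu<J^\star$ and choose $a\in\mathbb S\cap\ker B_\mu$. By Lemma 1, $J=J(a)>\mu$. Put $x=a-\mu G^{-1}a$ and
$$
r=Yx=\delta+(1-\mu/J)w .
$$
Then $\Xi^Tr=0$, so $r\perp M(E)$. Also $a^Tx=1-\mu/J$. Hence
$$
\begin{aligned}
|r|^2&=|\delta|^2+(J-\mu)(1-\mu/J)\le|\delta|^2+(J-\kappa)(1-\mu/J)\\
&=r^TYa-\kappa a^Tx=a^T(N^TY-\kappa I)x\le\zeta_\kappa|r| ,
\end{aligned}
$$
where the last step uses $|G^{1/2}x|=|r|$. So $|r|\le\zeta_\kappa$, and the vector
$$
P_E(G-\mu I)a=P_EY^Tr=P_EN^Tr
$$
has norm at most $\|N\|\zeta_\kappa$. Thus $\mu$ lies within $\|N\|\zeta_\kappa$ of one of the $q+1$ eigenvalues of the symmetric operator $P_EG|_E$. The interval $[\kappa,J^\star)$ is therefore covered by $q+1$ intervals of length $2\|N\|\zeta_\kappa$. ∎

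## 4. Proof of Theorem 1

Choose a nonrandom $k\times q$ matrix $\Xi$ of rank $q$ with $M(E)\subset\operatorname{col}\Xi$.

If $k=m$, choose $a\in\mathbb S$ with $\Xi^TYa=0$, as a measurable function of $\Xi^TY$. Then $Ya=P_\Xi^\perp Na$, and $a$ is independent of $P_\Xi^\perp N$. So
$$
K(a)\le|Ya|^2\sim\chi^2_{k-q}=\chi^2_p. \tag{9}
$$

Now let $k>m$, so that $Y$ has full column rank almost surely. We prove that the minimal root $a^\star$ is almost surely unique up to sign, and that
$$
\mathbb P(K(a^\star)>c)\le\mathbb P(\chi^2_p>c). \tag{10}
$$

**Step 1: almost surely, $\Xi^TD_a$ has rank $q$ at every root.** For $1\le j\le q$, consider the triples $(a,D,\xi)$ with
$$
a\in\mathbb S,\quad Da=0,\quad\operatorname{rank}D=m,\quad \operatorname{rank}\Xi^TD=q-j,\quad \Xi^TP_D\xi=0 .
$$
The $q\times m$ matrices of rank $q-j$ have codimension $j(p+j)$. The last equation imposes $q-j$ independent linear conditions on $\xi\in\mathbb R^k$. So the triples form a manifold of dimension
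$$
q+\big(km-j(p+j)\big)+(k-q+j)=k(m+1)-j(p+j-1)<k(m+1).
$$
Its image under $(a,D,\xi)\mapsto D+\xi a^T$ is Lebesgue null.

**Step 2: counting roots.** Let $\Phi(a,Y)=\Xi^T\delta_a$, on the open set where $Y$ has full column rank and $\Xi^TD_a$ has rank $q$. There $\Phi$ is smooth. Its derivative in the direction $\xi a^T$ is $\Xi^TP_{D_a}\xi$, so $\partial_Y\Phi$ is onto.

We use the standard coarea identity behind the Kac–Rice formula; see [AW, Ch. 6] and [BCSS, Ch. 13]. If $\Phi$ is smooth and $\mathbb R^q$-valued, $\dim\mathbb S=q$, and $\partial_Y\Phi$ is onto, then for Borel $h\ge0$,
$$
\int\sum_{a:\,\Phi(a,Y)=0}h(a,Y)\,dY
=\int_{\mathbb S}\int_{\{Y:\,\Phi(a,Y)=0\}}h(a,Y)\,|\det\partial_a\Phi|\;\lambda_a(dY)\,da .
$$
Here $\lambda_a$ is surface measure divided by $\det(\partial_Y\Phi\,\partial_Y\Phi^T)^{1/2}$. Equivalently, it is the limit as $\epsilon\to0$ of Lebesgue measure on $\{|\Phi(a,\cdot)|<\epsilon\}$, divided by the volume of the $\epsilon$-ball in $\mathbb R^q$.

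For fixed $a$, the map $Y\mapsto(D,\xi)=(D_a,Ya)$ is an isometry onto $\{D:Da=0\}\times\mathbb R^k$. In these coordinates $\Phi=\Xi^TP_D\xi$ is linear in $\xi$. Its zeros are the vectors $\xi=w+\delta$ with
$$
w\perp\operatorname{col}D,\qquad \delta\in\Delta_D:=\operatorname{col}D\cap(\operatorname{col}\Xi)^\perp,\qquad\dim\Delta_D=p .
$$
Hence $\lambda_a=\det(\Xi^TP_D\Xi)^{-1/2}\,d\delta\,dw\,dD$.

Write $\omega=(a,D,w)$ and $Y_{\omega,\delta}=D+(w+\delta)a^T$. The vector $\delta$ is orthogonal to $w$ and to $Ma\in\operatorname{col}\Xi$. So, in the Frobenius norm,
$$
\|Y_{\omega,\delta}-M\|_F^2=\|Y_{\omega,0}-M\|_F^2+|\delta|^2 .
$$
Insert the Gaussian density of $Y$, and collect all factors that depend only on $\omega$ into a measure $\Lambda$. By Step 1 and (4),
$$
\mathbb E\sum_{\text{roots }a}h(a,Y)
=\int\Lambda(d\omega)\int_{\Delta_D}h(a,Y_{\omega,\delta})\,|\det A(\delta)|\,e^{-|\delta|^2/2}\,d\delta . \tag{11}
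$$

**Step 3: there are no ties.** Suppose that two roots $a$ and $a'\ne\pm a$ have the same value $J$. Then $\ker B_J$ contains a nonzero $b\perp a$. By (5), $\det A(-\delta)=0$ at the root $a$.

For fixed $\omega$, either the affine function $\det A$ vanishes on all of $\Delta_D$, or the set $\{\delta:\det A(-\delta)=0\}$ is null. In both cases this set contributes zero to (11). So almost surely there are exactly two minimal roots, $\pm a^\star$.

**Step 4: symmetrization.** Let
$$
\Delta_\omega^\star=\{\delta\in\Delta_D:\ a\text{ is a minimal root of }Y_{\omega,\delta}\}.
$$
Minimality is a semialgebraic condition on $(a,Y)$, hence Borel. By Lemma 2(1), the set $\Delta^\star_\omega$ is empty or is symmetric and star-shaped about $0$.

For Borel $g\ge0$, apply (11) to $h=g(K(a))\mathbf 1\{a\text{ is minimal}\}$. Average the inner integrand over $\pm\delta$ and use Lemma 2(2). This gives
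$$
2\,\mathbb E\,g(K(a^\star))=\int\Lambda(d\omega)\,|\det A(0)|\int_{\Delta^\star_\omega}g(|\delta|^2)\,e^{-|\delta|^2/2}\,d\delta . \tag{12}
$$

Each ray from $0$ meets $\Delta^\star_\omega$ in an initial segment. For every $R\in[0,\infty]$,
$$
\int_0^R\mathbf 1\{r^2>c\}\,r^{p-1}e^{-r^2/2}\,dr\le\mathbb P(\chi^2_p>c)\int_0^Rr^{p-1}e^{-r^2/2}\,dr .
$$
By polar coordinates, (12) with $g=\mathbf 1_{(c,\infty)}$ is at most $\mathbb P(\chi_p^2>c)$ times (12) with $g=1$. This proves (10). ∎

## 5. Proof of Theorem 2

### 5.1 Canonical form

Let $e_0,\dots,e_m$ be the standard basis of $\mathbb R^{m+1}$, and put
$$
\hat Y=(Z^TZ)^{1/2}(0,\Pi)\Omega_n^{-1/2}+\Psi_n,\qquad \hat G=\hat Y^T\hat Y,\qquad E=\Omega_n^{1/2}\operatorname{span}(e_0,\dots,e_q).
$$
The first summand of $\hat Y$ annihilates the unit vector $a_0\in E$ parallel to $\Omega_n^{1/2}e_0$. We work on the event $\hat\Sigma\succ0$, whose probability tends to one.

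The matrix $(\varepsilon,W,X)\Omega_n^{-1/2}$ maps $a=\Omega_n^{1/2}(1,\gamma_0-\gamma,0)$ to $u_\gamma$, and it maps $(\hat\Sigma a)^\perp$ onto $\operatorname{col}\tilde S_\gamma$. So the expression minimized in $\mathrm{LM}$ equals
$$
\hat K(a)=\frac{|\hat Ya|^2-\min\{|\hat Yx|^2:(x-a)^T\hat\Sigma a=0\}}{a^T\hat\Sigma a}. \tag{13}
$$
If $\hat G$ is invertible, the inner minimum is $(a^T\hat\Sigma a)^2/(a^T\hat\Sigma\hat G^{-1}\hat\Sigma a)$, and therefore
$$
\hat K(a)=\min_{\mu\in\mathbb R}\frac{|\hat G^{-1/2}(\hat G-\mu\hat\Sigma)a|^2}{a^T\hat\Sigma a}. \tag{14}
$$

The lines obtained from finite $\gamma$ are dense among the lines of $E$. By continuity, $\mathrm{LM}\le|\hat Ya|^2/a^T\hat\Sigma a$ for every $a\in\mathbb S$. If $\hat G$ is invertible, then also $\mathrm{LM}=\min_{\mathbb S}\hat K$.

### 5.2 Uniform Gaussian estimates

In the setting of Theorem 1, the following hold uniformly in $M$, $E$ and $k>m$:
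$$
\|G^{-1/2}\|=O_P(k^{-1/2}),\qquad J^\star=k+O_P(\sqrt k),\qquad |Ya^\star|=O_P(\sqrt k). \tag{15}
$$

For the first estimate, $1/(G^{-1})_{jj}$ is the squared distance of column $j$ of $Y$ from the span of the other columns. Given those columns, it is noncentral $\chi^2_{k-m}$, hence stochastically at least $\chi^2_{k-m}$. So $\operatorname{tr}G^{-1}=O_P(1/k)$.

For the second, $\operatorname{rank}M\le m$ gives $\|P_MN\|=O_P(1)$ and $N^TP_M^\perp N=kI+O_P(\sqrt k)$. Since
$$
N^TY=(P_MN)^TY+N^TP_M^\perp N\qquad\text{and}\qquad\|YG^{-1/2}\|=1,
$$
we get $\zeta_k=O_P(1)$. Lemma 3 with $\kappa=k$ gives the upper bound on $J^\star$. The lower bound follows from $J^\star\ge\lambda_{\min}(G)\ge\lambda_{\min}(N^TP_M^\perp N)$.

The third estimate follows from $|Ya^\star|^2=K(a^\star)+J^\star$ and (10).

We will also use the following consequence of (3):
$$
|G^{-1/2}(G-J^\star I)a^\star|^2=K(a^\star). \tag{16}
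$$

### 5.3 Parts (a) and (b)

In both cases we can write
$$
\hat Y=O_nY+R_n,\qquad Y=M+N,\qquad\|O_n-I\|=o_P(k^{-1/2}),\qquad\|R_n\|=o_P(1),
$$
where $N$ is standard Gaussian and independent of $M$, and $Ma_0=0$.

In (b), take $O_n=I$ and $N=N_n$. In (a), use a Skorokhod representation in which $(\Psi_n,Z^TZ/n,\hat\Sigma)\to(N,Q,I)$ almost surely, and take
$$
M=\sqrt n\,Q^{1/2}(0,\Pi_n)\Omega_n^{-1/2},\qquad O_n=(Z^TZ/n)^{1/2}Q^{-1/2},\qquad R_n=\Psi_n-O_nN .
$$
We apply the Gaussian results conditionally on $M$.

Along indices with $k=m$, the vector $a$ from (9) gives $\mathrm{LM}\le|Ya|^2+o_P(1)$, which suffices.

Along indices with $k>m$, we have $L^TY=I$, so $\hat Y=(O_n+R_nL^T)Y$. Since $\|L\|=\|G^{-1/2}\|$, estimate (15) gives
$$
\hat G=Y^T(I+\Gamma)Y,\qquad\|\Gamma\|=o_P(k^{-1/2}).
$$
In particular, $\hat G\succeq(1-o_P(1))G$. Moreover,
$$
(\hat G-J^\star\hat\Sigma)a^\star=(G-J^\star I)a^\star+Y^T\Gamma Ya^\star-J^\star(\hat\Sigma-I)a^\star .
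$$
After multiplication by $G^{-1/2}$, the last two terms are $o_P(1)$, by (15) and $\|\hat\Sigma-I\|=o_P(k^{-1/2})$. Taking $a=a^\star$ and $\mu=J^\star$ in (14), and using (16), we get
$$
\mathrm{LM}\le K(a^\star)+o_P(1).
$$
The claim follows from (10) and the continuity of the $\chi^2_p$ distribution function. ∎

### 5.4 Part (c): upper bound

Fix any sequence $\Pi_n$. Now $\hat Y=M+N$ is exactly Gaussian, and $(n-k)\hat\Sigma$ is an independent standard Wishart matrix with $n-k$ degrees of freedom. If $\rho=0$, part (b) applies. So assume $\rho>0$.

Rotate the rows so that $M$ vanishes outside its first $m$ rows. Then $\hat G=Y_0^TY_0+S$, where $Y_0$ consists of the first $m$ rows and $S$ is standard Wishart with $\nu=k-m$ degrees of freedom. The matrices $Y_0$, $S$ and $\hat\Sigma$ are independent.

Let $N'$ be a standard Gaussian matrix with $\nu'=\lfloor\nu/(1-\rho)\rfloor$ rows and $m+1$ columns. Since $\nu+\nu^2/(n-k)\sim\nu'$, the central limit theorem shows that
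$$
\frac{S-\nu\hat\Sigma}{\sqrt{\nu'}}\qquad\text{and}\qquad\frac{N'^TN'-\nu'I}{\sqrt{\nu'}}
$$
have the same limit law. Couple $(S,\hat\Sigma)$ with $N'$, independently of $Y_0$, so that the difference of these two matrices is $o_P(1)$.

Let $Y$ be $Y_0$ stacked on $N'$. It satisfies the hypotheses of Theorem 1 with $m+\nu'$ rows. Define $G$, $a^\star$ and $J^\star$ from this $Y$. Then
$$
\hat G-\nu\hat\Sigma=G-\nu'I+o_P(\sqrt k),\qquad \hat G\succeq(1-\rho-o_P(1))\,G .
$$
The second relation holds because $S/\nu$ and $N'^TN'/\nu'$ both tend to $I$.

With $\mu=J^\star-\nu'+\nu$, we obtain
$$
(\hat G-\mu\hat\Sigma)a^\star=(G-J^\star I)a^\star-(J^\star-\nu')(\hat\Sigma-I)a^\star+o_P(\sqrt k).
$$
By (15), $J^\star-\nu'=O_P(\sqrt k)$, so the middle term is also $o_P(\sqrt k)$. Equations (14)–(16) now give
$$
(1-k/n)\,\mathrm{LM}\le K(a^\star)+o_P(1).
$$
The upper bound follows from (10).

### 5.5 Part (c): lower bound

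After a rotation of coordinates, we may assume that $E$ and $a_0$ do not depend on $n$. As $\Pi$ varies, $M$ ranges over all matrices with $Ma_0=0$.

Choose orthonormal vectors $f_1,\dots,f_q\perp a_0$, none of them in $E$, such that $E\cap\{f_1,\dots,f_q\}^\perp=\mathbb Ra_0$. Since $p\ge1$, a small generic rotation within $a_0^\perp$ of an orthonormal basis of $E\cap a_0^\perp$ has these properties. Take
$$
M=tM_0,\qquad M_0^TM_0=\Theta:=\sum_{j=1}^q j\,f_jf_j^T .
$$
The nonzero eigenvalues of $\Theta$ are simple. So for $\hat\Sigma$ in a fixed neighborhood of $I$, the only eigenvectors of $\hat\Sigma^{-1}\Theta$ in $E$ are multiples of $a_0$. The probability that $\hat\Sigma$ lies in this neighborhood tends to one.

Fix $n$, $N$ and such a $\hat\Sigma$. Let $K_0$ be the value of (13) at $a_0$ when $\hat Y$ is replaced by $P_{M_0}^\perp N$ and $x$ is restricted to $\ker\Theta$. We claim that
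$$
\liminf_{t\to\infty}\mathrm{LM}\ge K_0 . \tag{17}
$$

It suffices to consider a sequence $t\to\infty$ and vectors $a_t\to\bar a$ in $E$, with $a_t^T\hat\Sigma a_t=1$ and $\hat K(a_t)$ bounded. By (13), whenever $x^T\hat\Sigma a_t\neq0$,
$$
\hat K(a_t)\ge|\hat Ya_t|^2-\frac{|\hat Yx|^2}{(x^T\hat\Sigma a_t)^2}. \tag{18}
$$
Divide by $t^2$ and pass to the limit. This shows that $\bar a$ minimizes $x^T\Theta x$ subject to $x^T\hat\Sigma\bar a=1$. So $\bar a$ is an eigenvector of $\hat\Sigma^{-1}\Theta$, and hence a multiple of $a_0$.

Now take $x_0\in\ker\Theta$ with $x_0^T\hat\Sigma\bar a=1$. Use $x=x_0-t^{-1}M_0^+Nx_0$ in (18), where $M_0^+$ is the pseudoinverse. Then $\hat Yx\to P_{M_0}^\perp Nx_0$, while $|\hat Ya_t|\ge|P_{M_0}^\perp Na_t|$. Optimizing over $x_0$ proves (17).

It remains to find the limit law of $K_0$. In an orthonormal basis of $\ker\Theta$ that starts with $a_0$,
$$
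K_0=\frac{|P_{H-\xi\hat b^T}\,\xi|^2}{a_0^T\hat\Sigma a_0}.
$$
Here $(\xi,H)$ is a standard Gaussian $(k-q)\times(1+p)$ matrix. The vector $\hat b$ holds the coefficients, computed from $\hat\Sigma$, of the regression of the other $p$ coordinates on the first. It is independent of $(\xi,H)$, and $\sqrt{n-k}\,\hat b\Rightarrow N(0,I_p)$.

Along subsequences with $k$ constant, $\rho=0$ and $K_0\Rightarrow\chi^2_p$. Along subsequences with $k\to\infty$, the Gram matrix of $H-\xi\hat b^T$ is $k(I_p+o_P(1))$, and
$$
\frac{H^T\xi-|\xi|^2\hat b}{\sqrt k}\Rightarrow N\Big(0,\Big(1+\frac{\rho}{1-\rho}\Big)I_p\Big).
$$
Thus $(1-k/n)K_0\Rightarrow\chi^2_p$ in all cases. Apply (17) and Fatou's lemma for each $n$, and then let $n\to\infty$. This gives the lower bound. ∎

## 6. Proof of Theorem 3

Apply the definition of a root to
$$
Y'=\hat Y\hat\Sigma^{-1/2},\qquad E'=\hat\Sigma^{1/2}E,\qquad\Xi=(Z^TZ)^{1/2}\Pi_W .
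$$
By Section 5.1, the solutions of (1) correspond to the roots outside the hyperplane
$$
E'_\infty=\hat\Sigma^{1/2}\Omega_n^{1/2}\operatorname{span}(e_1,\dots,e_q)\subset E'.
$$

Suppose first that $k>m$. By Section 5.3, $Y'$ has full column rank with probability tending to one. Lemma 1 then provides a minimal root. We show that it lies outside $E'_\infty$.

*Weak instruments.* Under a Skorokhod representation, $(Y',E',E'_\infty,\Xi)$ converges almost surely to a Gaussian configuration as in Section 4, in which the subspaces and $\Xi$ are nonrandom. A hyperplane meets $\mathbb S$ in a null set. By (11), the limit almost surely has no root in the limiting hyperplane. By compactness and continuity, $Y'$ has no root in $E'_\infty$ for all large $n$.

*Strong instruments.* Apply Lemma 3 with $N=\Psi_n\hat\Sigma^{-1/2}$ and $\kappa=0$, noting that $\zeta_0\le\|N\|$. It gives $|Y'a|^2=K(a)+J(a)=O_P(1)$ at a minimal root. Since $\Pi_W$ has rank $q$, the minimum of $|Y'a|$ over unit vectors in $E'_\infty$ tends to infinity in probability. So a minimal root lies outside $E'_\infty$ with probability tending to one.

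Finally, let $k=m$. A solution exists if the following three conditions hold:

* the kernel of $\Xi^TY'|_{E'}$ is a line $\mathbb Ra$;
* this line is not contained in $E'_\infty$;
* $Y'$ is injective on $a^\perp$, so that $\delta_a=Y'a$.

These conditions are open. They hold for every matrix of rank $m$ that maps $E'$ onto $\operatorname{col}\Xi$ and annihilates a vector of $E'\setminus E'_\infty$. Under strong instruments, $(Y',\Xi)/\sqrt n$ converges to such a configuration.

Expressing $a$ through the maximal minors of $\Xi^TY'|_{E'}$ shows that the conditions fail only on an algebraic set of matrices $Y'$. The example just given shows that this set is proper. So under weak instruments the conditions hold almost surely in the Gaussian limit. In both regimes they hold with probability tending to one. ∎

## 7. Remarks

**Computation.** The theorems concern the global minimum over $\gamma$, whereas [LB] compute a local minimum. Formula (14) gives an exact decision rule for $k>m$. Put
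$$
R=(y-X\beta_0,W,X),\qquad G_0=R^TP_ZR,\qquad \hat\Omega_0=R^TP_Z^\perp R/(n-k),
$$
and assume that the last two matrices are invertible. Consider the leading $(q+1)\times(q+1)$ block of
$$
G_0-(2\mu+c)\hat\Omega_0+\mu^2\hat\Omega_0G_0^{-1}\hat\Omega_0 .
$$
By (14), $\mathrm{LM}>c$ if and only if this block is positive definite for all real $\mu$. It is positive definite for large $|\mu|$. So the test rejects exactly when its determinant, a polynomial of degree $2q+2$ in $\mu$, has no real zero.

**Scope.** As in [LB], the covariance structure is homoskedastic. The result for $k/n\to\rho>0$ assumes Gaussian errors.
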